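\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,tikz}

\DeclareMathOperator{\UR}{ur}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Y}{\mathsf{y}}
\newcommand{\cross}{\mathrm{cross}}
\newcommand{\mat}[4]{\left[\begin{matrix}#1&#2\\#3&#4\end{matrix}\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the matrix formulae]{A short proof of the matrix formulae for cluster algebras from surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Musiker and Williams attached a product of $2\times2$ matrices to each generalized arc or closed loop in a triangulated surface. They proved that its upper right entry, or its trace, enumerates the matchings of a snake graph or a band graph, with principal coefficients. We give a short proof of this theorem. The matrices are changes of coordinates on the solutions of one linear equation per triangle, so their product telescopes along any admissible path. The matchings use exactly one edge per triangle, so they are the terms of the product that remains. Arcs, loops and self-folded triangles are handled by the same argument.
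\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A bordered surface with marked points gives rise to a cluster algebra \cite{FST}, in which the variable of an arc is its lambda length \cite{Pen}. The Laurent expansion of this variable can be computed by summing over the perfect matchings of a snake graph \cite{MS,MSW}. It can also be computed by multiplying $2\times2$ matrices along a path, as Fock and Goncharov showed in the coefficient-free case \cite{FG1,FG2}. Musiker and Williams \cite{MW} extended the matrix formula to principal coefficients. Their main theorem \cite[Theorem 4.11]{MW} says that it agrees with the matching formula for generalized arcs and for closed loops. This is what makes their skein relations available for the construction of bases in \cite{MSW2}.

The proof in \cite{MW} has four stages. Local moves show that the matrix formula does not depend on the path. A standard path is then constructed and its matrices are multiplied out. An induction on the number of tiles, which follows four families of matchings at once, interprets the entries of such a product in an abstract snake or band graph. Finally the abstract graph is identified with the graph of the curve.

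In this paper we prove the theorem in its full generality from two observations.
\begin{itemize}
\item The edges of a snake or band graph fall into blocks, one for each triangle that the curve traverses. The matchings to be counted are exactly those with one edge in each block.
\item Each triangle carries a two-dimensional vector space, and a step inside the triangle only changes the coordinates on this space. The route that a path takes inside a triangle therefore cancels from the product, up to sign.
\end{itemize}
Both formulas then become the same sum, term by term. We need no local moves, standard path, abstract graphs or induction on tiles. Independence of the path is a consequence of the computation. Only definitions are taken from \cite{MW}, and we recall them below.

Several ingredients come from earlier work. The common sum is the sum over complete $(T,\gamma)$-paths of Schiffler \cite{S}, which Kantarc{\i} O\u{g}uz and Y{\i}ld{\i}r{\i}m \cite{KY} extended to punctured surfaces and to loops under the name of $T$-walks. A state sum of the same kind appears in the work of Bonahon and Wong \cite{BW}. For arcs in unpunctured surfaces, the bijection in Proposition \ref{prop:match} is the folding map of Musiker and Schiffler \cite[Section 4]{MS}; see also Propp \cite{Pr}. We obtain it from a count that also accounts for good matchings, and we read each factor of the height from a single edge. The coordinates in Section \ref{sec:paths} rest on the familiar description of lambda lengths as determinants \cite{FG1}. Connections given by one linear equation per triangle were studied by Dynnikov and Novikov \cite{DN}.

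The matrix formulas have been extended to orbifolds \cite{BK}, to non-orientable surfaces \cite{GPW} and to super Teichm\"uller space \cite{MOZ}. The matching formula has been recast in terms of angles \cite{Yu} and of posets \cite{KY,PRS,BKKKY}. The matrix formulas of \cite{KY,BKKKY} use rank matrices of posets, which differ from the matrices considered here.

Sections \ref{sec:match} and \ref{sec:matrix} recall the two formulas and state the theorem. The whole proof is in Section \ref{sec:proof}, which ends with two examples.

\section{Matching formulas for arcs and loops}\label{sec:match}

Fix an oriented bordered surface with marked points $(S,M)$ and an ideal triangulation $T$. Punctures and self-folded triangles are allowed. We attach an indeterminate $x_\tau$ to each arc or boundary segment $\tau$ of $T$, and an indeterminate $\Y_\tau$ to each arc. We work over the field $K$ of rational functions in these.

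The following specialization $\Phi$ passes to the cluster algebra with principal coefficients at $T$. If a noose $\ell$ encloses a radius $r$, and $r'$ is $r$ notched at the enclosed puncture, then
\[
x_\ell\mapsto x_rx_{r'},\qquad \Y_\ell\mapsto y_{r'},\qquad \Y_r\mapsto y_r/y_{r'}.
\]
Every other $\Y_\tau$ is sent to $y_\tau$, and $x_\tau$ is sent to $1$ for boundary segments.

\subsection{The triangles along a curve}

We regard the triangles of $T$ as the pieces obtained by cutting $S$ along all arcs of $T$. Thus every triangle has three distinct corners and three distinct sides. In a self-folded triangle, two of the sides have the same label.

Throughout, $\gamma$ is an oriented curve without contractible kinks, possibly with self-intersections, of one of two kinds:
\begin{itemize}
\item a \emph{generalized arc}, which joins two marked points, does not cut out an unpunctured monogon or bigon, and is not in $T$;
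\item a \emph{closed loop}, which is not contractible and does not enclose a single puncture.
\end{itemize}
As usual, $\gamma$ is drawn so as to cross $T$ minimally. Let it cross $\tau_1,\dots,\tau_d$ in this order, passing from the triangle $\Delta_{j-1}$ to the triangle $\Delta_j$ at $\tau_j$. We take a separate copy of a triangle for each passage through it. For a loop, $d\ge2$ and indices are read modulo $d$, so that $\Delta_0=\Delta_d$. Put
\[
x_j=x_{\tau_j},\qquad \Y_j=\Y_{\tau_j},\qquad \cross(T,\gamma)=x_1\cdots x_d.
\]

Let $L_j$ and $R_j$ be the ends of $\tau_j$ to the left and to the right of $\gamma$, and put $D_j=\{L_j,R_j\}$. Each element of $D_j$ names a corner of $\Delta_{j-1}$ and a corner of $\Delta_j$. Let $s$ be the corner of $\Delta_0$ opposite $\tau_1$, and $t$ the corner of $\Delta_d$ opposite $\tau_d$. If $\gamma$ is an arc, these are its endpoints, and we put $D_0=\{s\}$ and $D_{d+1}=\{t\}$.

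When $\gamma$ enters and leaves $\Delta_j$, it does so through two different sides $\tau_j$ and $\tau_{j+1}$. We call the third side $a_j$. The ends of $a_j$ are either $L_j,L_{j+1}$ or $R_j,R_{j+1}$.

\subsection{Snake graphs and band graphs}

The following definitions are those of \cite[Section 3]{MW}.

\begin{definition}[\emph{Snake and band graphs}]
The \emph{tile} $G_j$ is the quadrilateral formed by copies of $\Delta_{j-1}$ and $\Delta_j$, with diagonal $\tau_j$. Draw the tiles in the plane with alternating orientations. For $1\le j<d$, glue $G_j$ to $G_{j+1}$ along the side $a_j$ of their copies of $\Delta_j$. These two copies are mirror images, so each end of $a_j$ is glued to the same end in the other copy. Erasing the diagonals gives the \emph{snake graph} $G_{T,\gamma}$.

If $\gamma$ is a loop, glue $G_d$ to $G_1$ along $a_d$ by the same rule. The result is the \emph{band graph} $\widetilde G_{T,\gamma}$, and $a_d$ is its \emph{cut edge}.
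\end{definition}

At a self-folded triangle, this rule produces the triple tiles of \cite[Section 3.1]{MW}.

\begin{definition}[\emph{Weights and heights}]
The \emph{weight} $x(P)$ of a perfect matching $P$ is the product of the variables $x_\tau$ over the labels $\tau$ of its edges. The snake graph has two perfect matchings that use only boundary edges. The \emph{minimal matching} $P_-$ is the one that contains $sR_1$. Equivalently, it omits the side $L_1s$, which follows $\tau_1$ counterclockwise in $\Delta_0$. The symmetric difference $P\ominus P_-$ is a disjoint union of cycles. The \emph{height} $h(P)$ is the product of the $\Y_j$ over the tiles $G_j$ that these cycles enclose.
\end{definition}

\begin{definition}[\emph{Good matchings}]
A perfect matching $P$ of the band graph is \emph{good} if it contains the cut edge, or if its two edges at the ends of the cut edge lie on the same side of that edge. Adding one copy of the cut edge turns a good matching $P$ into a perfect matching of the snake graph, its \emph{lift}. The height $h(P)$ is the height of the lift.
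\end{definition}

The good matchings, as sets of edges, would be the same if the two copies of the cut edge were identified in the opposite direction. So would their weights and heights.

\section{Matrix formulas for arcs and loops}\label{sec:matrix}

We recall the construction of \cite[Section 4]{MW}. For distinct corners $m,m'$ of a triangle, write $x_{mm'}$ for the variable of the side joining them. Mark a point inside the triangle, on a small circle around $m$ and next to this side, and denote it by $(m,m')$. These are the points $v^\pm_{m,\tau}$ of \cite{MW}.

\begin{definition}[\emph{Elementary steps}]
There are three types of steps between such points, and each step has a matrix.
\begin{enumerate}
\item A step around $m$ inside a triangle, from $(m,m')$ to $(m,m'')$, has the matrix
\[
\mat{1}{0}{\pm\frac{x_{m'm''}}{x_{mm'}x_{mm''}}}{1},
\]
with the sign $+$ if the step is clockwise and $-$ otherwise.
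\item A step around $m$ across an arc $\tau$ has the matrix $\mathrm{diag}(1,\Y_\tau)$ if it is clockwise, and $\mathrm{diag}(\Y_\tau,1)$ otherwise.
\item A step along a side, from $(m,m')$ to $(m',m)$, has the matrix
\[
\pm\mat{0}{x_{mm'}}{-1/x_{mm'}}{0},
\]
with the sign $+$ if the side lies to the right of the step and $-$ otherwise.
\end{enumerate}
\end{definition}

\begin{definition}[\emph{$M$-paths}]
An \emph{$M$-path} for $\gamma$ is a concatenation $\rho$ of elementary steps that is isotopic to $\gamma$ and has the same crossings with $T$. For an arc, $\rho$ runs between the small circles around the two endpoints. For a loop, $\rho$ is closed. The matrix $M(\rho)$ is the product of the matrices of the steps, with the first step on the right.
\end{definition}

Thus $\rho$ passes through $\Delta_0,\dots,\Delta_d$ in order, and moves freely inside each triangle by steps of types 1 and 3. For an arc, it starts at the corner $s$ of $\Delta_0$ and ends at the corner $t$ of $\Delta_d$. For a loop, the order is cyclic.

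Let $\UR$ denote the upper right entry of a matrix. Define
\[
\chi_{\gamma,T}=\Phi\bigl(|\UR M(\rho)|\bigr)\ \text{ for an arc},\qquad
\chi_{\gamma,T}=\Phi\bigl(|\tr M(\rho)|\bigr)\ \text{ for a loop},
\]
where $|F|$ is whichever of $\pm F$ has positive coefficients. That this makes sense and does not depend on $\rho$ is part of the theorem.

\begin{theorem}[Musiker--Williams]\label{thm:main}
Let $\gamma$ be a generalized arc (possibly a noose) or a closed loop, as in Section \ref{sec:match}. For every $M$-path $\rho$ for $\gamma$, we have
\[
\chi_{\gamma,T}=\Phi\Bigl(\frac{1}{\cross(T,\gamma)}\sum_P x(P)\,h(P)\Bigr).
\]
Here $P$ runs over the perfect matchings of $G_{T,\gamma}$ if $\gamma$ is an arc, and over the good matchings of $\widetilde G_{T,\gamma}$ if $\gamma$ is a loop.
\end{theorem}

For an arc $\gamma$ without self-intersections, the expansion theorem \cite[Theorem 4.9]{MSW} states that the right-hand side is the Laurent expansion of $x_\gamma$ in the seed of $T$, with principal coefficients. Hence so is $\chi_{\gamma,T}$, as in \cite{MW}. The expansion theorem is not used in the proof of Theorem \ref{thm:main}.

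\section{The two formulas coincide}\label{sec:proof}

For corners $p,q$ of $\Delta_j$, let $\lambda_j(p,q)$ be the variable of the side joining them, and let $\lambda_j(p,q)=0$ if they are the same corner. For $p\in D_j$ with $1\le j\le d$, let $\bar p$ be the other element of $D_j$.

\begin{definition}[\emph{States}]
A \emph{state} is a sequence $\sigma\in D_1\times\dots\times D_d$. Its weight is
\begin{equation}\label{eq:state}
w(\sigma)=\prod_j\lambda_j(\bar\sigma_j,\sigma_{j+1})\prod_{j:\ \sigma_j=L_j}\Y_j .
\end{equation}
For an arc, the first product runs over $0\le j\le d$, with $\bar\sigma_0=s$ and $\sigma_{d+1}=t$. For a loop, it runs over $j$ modulo $d$. Put $Z_\gamma=\sum_\sigma w(\sigma)$.
\end{definition}

We compute both sides of Theorem \ref{thm:main} in terms of $Z_\gamma$.

\subsection{Matchings of snake and band graphs}

In this subsection, the graph of $\gamma$ is the snake graph for an arc and the band graph for a loop. We identify $D_j$ with the two ends of the diagonal of $G_j$.

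\begin{lemma}\label{lem:blocks}
The vertex set of the graph of $\gamma$ is the disjoint union of the sets $D_j$. Its edge set is a disjoint union of blocks $E_j$, one for each triangle $\Delta_j$. The block $E_j$ joins $p\in D_j$ to $q\in D_{j+1}$, by an edge of weight $\lambda_j(p,q)$, exactly when $\lambda_j(p,q)\neq0$.
\end{lemma}

\begin{proof}
Let $E_j$ consist of the edges that come from copies of $\Delta_j$. For an arc, $E_0$ and $E_d$ are the two edges at $s$ and the two edges at $t$. In every other case, write $D_j=\{c,p\}$ and $D_{j+1}=\{c',q\}$, where $c$ and $c'$ both name the corner of $\Delta_j$ opposite $a_j$. The copy of $\Delta_j$ in $G_j$ contains the diagonal $cp$, and its third vertex is glued to $q$. The copy in $G_{j+1}$ contains the diagonal $c'q$, and its third vertex is glued to $p$. So $E_j$ is the path
\begin{equation}\label{eq:block}
c\ \overset{\tau_{j+1}}{\text{------}}\ q\ \overset{a_j}{\text{------}}\ p\ \overset{\tau_j}{\text{------}}\ c',
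\end{equation}
as claimed. See Figure \ref{fig:block}.
\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.1]
\draw (0,0.6) node[below]{$c=c'$} -- node[left]{$\tau_j$} (-1,1.8) node[left]{$p$}
 -- node[above]{$a_j$} (1,1.8) node[right]{$q$} -- node[right]{$\tau_{j+1}$} (0,0.6);
\begin{scope}[xshift=5cm]
\draw[dashed] (0,0) -- (-1,1.2);
\draw[dashed] (1,1.2) -- (0,2.4);
\draw[thick] (0,0) node[below]{$c$} -- node[right]{$\tau_{j+1}$} (1,1.2) node[right]{$q$}
 -- node[above]{$a_j$} (-1,1.2) node[left]{$p$} -- node[left]{$\tau_j$} (0,2.4) node[above]{$c'$};
\end{scope}
\end{tikzpicture}
\caption{The triangle $\Delta_j$ and the block $E_j$. The erased diagonals of $G_j$ and $G_{j+1}$ are dashed.}
\label{fig:block}
\end{figure}

\begin{prop}\label{prop:match}
We have $\sum_Px(P)h(P)=Z_\gamma$, where $P$ runs over the matchings in Theorem \ref{thm:main}.
\end{prop}

\begin{proof}
Let $P$ be a perfect matching, with $n_j$ edges in $E_j$. The two vertices of $D_j$ are covered by edges of $E_{j-1}$ and $E_j$, so
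\[
n_{j-1}+n_j=2\qquad(1\le j\le d).
\]
For an arc, $n_0=1$ because $s$ is covered once. For a loop, consider \eqref{eq:block} with $j=d$, so that $qp$ is the cut edge. If $qp\in P$, then $n_d=1$. If not, then $q$ is matched on the side of $G_d$ exactly when $cq\in P$, and $p$ is matched on that side exactly when $pc'\notin P$. So $P$ is good if and only if $n_d=1$. In both cases, the matchings to be counted are those with one edge in every block.

For such a matching, let $\sigma_j$ be the vertex of $D_j$ covered by the edge in $E_{j-1}$. The edge in $E_j$ is then $\bar\sigma_j\sigma_{j+1}$. Conversely, for a state $\sigma$ these edges all exist exactly when $w(\sigma)\ne0$, and they cover each vertex once. This is a bijection with the states of nonzero weight, and $x(P)$ is the first product in \eqref{eq:state}.

It remains to find the height. The state $(R_1,\dots,R_d)$ has nonzero weight, since $L_j$ and $R_{j+1}$ are different corners of $\Delta_j$. Its matching uses none of the edges $a_j$, and does not cover $R_1$ by an edge of $E_1$. So this matching, or its lift in the case of a loop, consists of boundary edges and contains $sR_1$. It is therefore $P_-$.

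Now fix $j$, and consider the edge $cq$ of \eqref{eq:block}. (For the last tile of an arc, take $c=L_d$ and $q=t$.) It is the only edge of $E_j$ at $c$, so it belongs to $P$ exactly when $\bar\sigma_j=c$. Hence it belongs to $P\ominus P_-$ exactly when $\sigma_j\ne R_j$. It is also a side of $G_j$ on the boundary of the snake graph, so it belongs to $P\ominus P_-$ exactly when $G_j$ is enclosed. Thus $h(P)$ is the second product in \eqref{eq:state}.
\end{proof}

\subsection{The matrix of an arbitrary $M$-path}\label{sec:paths}

For $1\le j\le d$, order the corners of $\Delta_j$ as $R_j$, the third corner, $L_j$. For an arc, order the corners of $\Delta_0$ as $s,R_1,L_1$. These orders are counterclockwise. In each triangle, put
\[
[p,q]=-[q,p]=\lambda_j(p,q)\quad\text{if $p$ precedes $q$},\qquad [p,p]=0.
\]
Then $[R_j,L_j]=x_j$ in both $\Delta_{j-1}$ and $\Delta_j$.

\begin{definition}[\emph{The space of a triangle}]
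Let $V_j$ be the space of $K$-valued functions $f$ on the three corners $m,m',m''$ of $\Delta_j$ such that
\begin{equation}\label{eq:tri}
[m,m']\,f(m'')+[m',m'']\,f(m)+[m'',m]\,f(m')=0.
\end{equation}
\end{definition}

Permuting the corners changes the left-hand side only by a sign. An element of $V_j$ is determined by its values at any two corners, and these values are arbitrary. So each point $v=(m,m')$ of $\Delta_j$ gives an isomorphism
\[
\varphi_v\colon V_j\to K^2,\qquad
\varphi_v(f)=\left[\begin{matrix}f(m)\\ f(m')/[m,m']\end{matrix}\right].
\]
For the same reason, there is a unique linear map $\Theta_j\colon V_{j-1}\to V_j$ with
\[
(\Theta_jf)(R_j)=f(R_j),\qquad(\Theta_jf)(L_j)=\Y_j\,f(L_j).
\]
For every corner $q$ of $\Delta_j$, we have
\begin{equation}\label{eq:transfer}
x_j\,(\Theta_jf)(q)=\lambda_j(L_j,q)\,f(R_j)+\Y_j\,\lambda_j(R_j,q)\,f(L_j).
\end{equation}
Indeed, this is the definition of $\Theta_j$ when $q$ is $R_j$ or $L_j$, and it is \eqref{eq:tri} when $q$ is the third corner.

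\begin{lemma}\label{lem:steps}
Let $A$ be the matrix of an elementary step from $v$ to $v'$. If the step stays inside a triangle, then $A\varphi_v=\pm\varphi_{v'}$. If it crosses from $\Delta_{j-1}$ to $\Delta_j$, then $A\varphi_v=\varphi_{v'}\Theta_j$.
\end{lemma}

\begin{proof}
Let $v=(m,m')$. For a step of type 1, divide \eqref{eq:tri} by $[m,m'][m,m'']$ to get
\[
\frac{f(m'')}{[m,m'']}=\frac{[m',m'']}{[m,m'][m'',m]}\,f(m)+\frac{f(m')}{[m,m']}.
\]
The coefficient of $f(m)$ has the sign of $[m,m'][m',m''][m'',m]$. This sign is negative if $m,m',m''$ are in counterclockwise order, that is, if the step is counterclockwise, and it is positive otherwise. So the coefficient is the lower left entry of $A$, and $A\varphi_v=\varphi_{v'}$.

A step of type 2 has $m=R_j$ if it is clockwise, and $m=L_j$ otherwise. In both cases $A$ multiplies the coordinate containing $f(L_j)$ by $\Y_j$ and fixes the other one, just as $\Theta_j$ does.

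For a step of type 3,
\[
\pm A\varphi_v(f)=\mat{0}{[m,m']}{1/[m',m]}{0}\left[\begin{matrix}f(m)\\ f(m')/[m,m']\end{matrix}\right]
=\left[\begin{matrix}f(m')\\ f(m)/[m',m]\end{matrix}\right]=\varphi_{v'}(f).\qedhere
\]
\end{proof}

\begin{prop}\label{prop:matrix}
Let $\rho$ be any $M$-path for $\gamma$. Then $\pm Z_\gamma/(x_1\cdots x_d)$ equals $\UR M(\rho)$ if $\gamma$ is an arc, and $\tr M(\rho)$ if $\gamma$ is a loop.
\end{prop}

\begin{proof}
Let $\rho$ run from $v$ to $v'$. For a loop we may assume that $v$ lies in $\Delta_0$, since the trace is invariant under cyclic permutations. By Lemma \ref{lem:steps}, the product of the steps telescopes:
\[
M(\rho)=\pm\,\varphi_{v'}\,\Theta_d\cdots\Theta_1\,\varphi_v^{-1}.
\]
By \eqref{eq:transfer}, the coefficient of $f(\sigma_j)$ in $x_j(\Theta_jf)(\sigma_{j+1})$ is $\lambda_j(\bar\sigma_j,\sigma_{j+1})$, multiplied by $\Y_j$ if $\sigma_j=L_j$. This is the contribution of the index $j$ to \eqref{eq:state}.

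For a loop we have $v'=v$, so $\tr M(\rho)=\pm\tr(\Theta_d\cdots\Theta_1)$. Use the values on $D_j$ as coordinates on $V_{j-1}$. Expanding the trace in these coordinates gives $Z_\gamma/(x_1\cdots x_d)$.

For an arc, the function $f_0(q)=[s,q]=\lambda_0(s,q)$ satisfies \eqref{eq:tri}. Since $v$ lies at the corner $s$, the vector $\varphi_v(f_0)$ is the second standard basis vector. Since $v'$ lies at the corner $t$, the first coordinate of $\varphi_{v'}$ is evaluation at $t$. Therefore
\[
\UR M(\rho)=\pm(\Theta_d\cdots\Theta_1f_0)(t),
\]
and expanding the product gives $\pm Z_\gamma/(x_1\cdots x_d)$ again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The polynomial $Z_\gamma$ has positive coefficients and does not involve $\rho$. By Proposition \ref{prop:matrix}, $\chi_{\gamma,T}$ is therefore well defined and equals $\Phi\bigl(Z_\gamma/\cross(T,\gamma)\bigr)$. Proposition \ref{prop:match} finishes the proof.
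\end{proof}

If $\gamma$ is an arc of $T$, then $d=0$, and the same computation gives $\UR M(\rho)=\pm f_0(t)=\pm x_\gamma$. So the theorem also holds in that case, with the usual convention that the snake graph is a single edge labeled $\gamma$.

\begin{example}[A closed loop]
The loop of \cite[Example 3.23]{MW} crosses four arcs, and every $a_j$ is a boundary segment. Here $R_j$ and $R_{j+1}$ are the same corner of $\Delta_j$ for $j=1,2$, while $L_j$ and $L_{j+1}$ are the same corner for $j=3,4$. The states of nonzero weight are
\[
RRRR,\quad RRLR,\quad RLLR,\quad RRLL,\quad RLLL,\quad LLLL.
\]
Their weights, in this order, give
\[
\Phi(Z_\gamma)=x_1^2x_2x_4+y_3x_1^2+y_2y_3x_1x_3+y_3y_4x_1x_3+y_2y_3y_4x_3^2+y_1y_2y_3y_4x_2x_3^2x_4,
\]
which is the numerator found there.
\end{example}

\begin{example}[A self-folded triangle]
Let $\gamma$ start at the base point of a noose $\ell$, cross its radius $r$ with the puncture on the right, cross $\ell$, and end in the next triangle. Put $a=\lambda_2(L_2,t)$ and $b=\lambda_2(R_2,t)$. The state $RL$ has weight $0$. The states $RR$, $LR$ and $LL$ give
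\[
Z_\gamma=x_rx_\ell\,(a+\Y_ra+\Y_r\Y_\ell\,b),
\]
in agreement with the second expansion in \cite[Example 3.24]{MW}.
\end{example}

\begin{thebibliography}{BKKKY}

\bibitem[BKKKY]{BKKKY} E. Banaian, W. Kang, E. Kelley, E. Kantarc{\i} O\u{g}uz and E. Y{\i}ld{\i}r{\i}m, \emph{Cluster expansions from punctured orbifolds}, arXiv:2605.04982.

\bibitem[BK]{BK} E. Banaian and E. Kelley, \emph{Snake graphs from triangulated orbifolds}, arXiv:2003.13872.

\bibitem[BW]{BW} F. Bonahon and H. Wong, \emph{Quantum traces for representations of surface groups in $SL_2(\mathbb C)$}, Geom. Topol. 15 (2011), 1569--1615.

\bibitem[DN]{DN} I. A. Dynnikov and S. P. Novikov, \emph{Geometry of the triangle equation on two-manifolds}, arXiv:math-ph/0208041.

\bibitem[FG1]{FG1} V. Fock and A. Goncharov, \emph{Moduli spaces of local systems and higher Teichm\"uller theory}, Publ. Math. IH\'ES 103 (2006), 1--211.

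\bibitem[FG2]{FG2} V. Fock and A. Goncharov, \emph{Dual Teichm\"uller and lamination spaces}, Handbook of Teichm\"uller theory, Vol. I, Eur. Math. Soc., 2007, 647--684.

\bibitem[FST]{FST} S. Fomin, M. Shapiro and D. Thurston, \emph{Cluster algebras and triangulated surfaces. Part I: Cluster complexes}, Acta Math. 201 (2008), 83--146.

\bibitem[GPW]{GPW} C. Gilbert, M. Philbin and K. Wright, \emph{Matrix formulae and skein relations for quasi-cluster algebras}, arXiv:2312.06148.

\bibitem[KY]{KY} E. Kantarc{\i} O\u{g}uz and E. Y{\i}ld{\i}r{\i}m, \emph{Cluster expansions: T-walks, labeled posets and matrix calculations}, arXiv:2211.08011.

\bibitem[MOZ]{MOZ} G. Musiker, N. Ovenhouse and S. W. Zhang, \emph{Matrix formulae for decorated super Teichm\"uller spaces}, arXiv:2208.13664.

\bibitem[MS]{MS} G. Musiker and R. Schiffler, \emph{Cluster expansion formulas and perfect matchings}, J. Algebraic Combin. 32 (2010), 187--209.

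\bibitem[MSW]{MSW} G. Musiker, R. Schiffler and L. Williams, \emph{Positivity for cluster algebras from surfaces}, Adv. Math. 227 (2011), 2241--2308. Theorem numbering as quoted in \cite{MW}.

\bibitem[MSW2]{MSW2} G. Musiker, R. Schiffler and L. Williams, \emph{Bases for cluster algebras from surfaces}, Compos. Math. 149 (2013), 217--263.

\bibitem[MW]{MW} G. Musiker and L. Williams, \emph{Matrix formulae and skein relations for cluster algebras from surfaces}, arXiv:1108.3382. Numbering follows the version of August 2011.

\bibitem[Pen]{Pen} R. C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. 113 (1987), 299--339.

\bibitem[PRS]{PRS} V. Pilaud, N. Reading and S. Schroll, \emph{Posets for $F$-polynomials in cluster algebras from surfaces}, arXiv:2311.06033.

\bibitem[Pr]{Pr} J. Propp, \emph{The combinatorics of frieze patterns and Markoff numbers}, arXiv:math/0511633.

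\bibitem[S]{S} R. Schiffler, \emph{On cluster algebras arising from unpunctured surfaces II}, Adv. Math. 223 (2010), 1885--1923.

\bibitem[Yu]{Yu} T. Yurikusa, \emph{Combinatorial cluster expansion formulas from triangulated surfaces}, arXiv:1808.01567.

\end{thebibliography}

\end{document}
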